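\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Lattices in Baumslag--Solitar Complexes]{A Short Proof of Verma's Theorem on Lattices in Baumslag--Solitar Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{dm,dn}$, with $m$ and $n$ coprime, be the combinatorial model of the Baumslag--Solitar group $BS(dm,dn)$. Verma proved that $\Aut(X_{dm,dn})$ has abstractly incommensurable torsion-free uniform lattices exactly when some prime $p\le d$ divides $mn$, and that there are then infinitely many commensurability classes. We give a short, self-contained proof. One explicit covering gives commensurability when there is no such prime. One family of lattices, separated by the periods of one counting function, settles all the other cases. The proof also determines when $X_{dm,dn}$ has the Leighton property.
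\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the torsion-free uniform lattices in $\Aut(X_{dm,dn})$, where $X_{dm,dn}$ is the $2$-complex that Forester \cite{For24} associates with the group $BS(dm,dn)$. The complex does not depend on the signs of its parameters, so throughout $d,m,n$ are positive integers with $\gcd(m,n)=1$. Forester found incommensurable lattices for three families of parameters with $m=1$, and asked for which parameters they exist. Verma \cite{Ver24} gave the complete answer.

\begin{theorem}[Verma]\label{main}
Let $\gcd(m,n)=1$.
\begin{enumerate}
\item If no prime $p\le d$ divides $mn$, then any two torsion-free uniform lattices in $\Aut(X_{dm,dn})$ are commensurable up to conjugacy, and hence abstractly commensurable.
\item If some prime $p\le d$ divides $mn$, then the torsion-free uniform lattices in $\Aut(X_{dm,dn})$ fall into infinitely many abstract commensurability classes.
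\end{enumerate}
\end{theorem}

A simply connected complex $X$ has the \emph{Leighton property} if any two finite complexes with universal cover $X$ have isomorphic finite covers. Trees have this property \cite{Lei82}. Small quotients of $X_{2,4}$ for which it fails are studied in \cite{DK24}. Verma also obtained the following companion to Theorem \ref{main}.

\begin{theorem}[Verma]\label{leighton}
The Leighton property holds for $X_{dm,dn}$ exactly when no prime $p\le d$ divides $mn$.
\end{theorem}

Our purpose is to prove both theorems more simply. Apart from the standard description of uniform lattices, we use only elementary topology, basic Bass--Serre theory, Euler circuits and K\H{o}nig's edge-coloring theorem.

\subsection{Methods}
The only earlier proof that we know is Verma's. For part (1) it starts from Forester's characterization of the lattices by labeled graphs, removes the small primes from the labels one at a time by branched coverings, and applies Leighton's theorem. For part (2) it treats four cases, using three families of lattices and three ways of separating them. These are Forester's depth profile, an invariant of Casals-Ruiz, Kazachkov and Zakharov \cite{CRKZ21}, and a theorem on slide moves.

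We encode a finite quotient of $X_{dm,dn}$ by a regular directed graph, a permutation $a$ of its vertices and a permutation $b$ of its edges. Section \ref{sec:cover} shows that the product of such an object with a suitable ring covers a fixed one-vertex complex. With the ring $\Q$, this shows that every such object defines a lattice. With the ring $\Z/N$, where $N$ is the order of $b$, it proves part (1) in Section \ref{sec:leighton}.

For part (2) we arrange $k$ layers of $d$ vertices in a circle, join consecutive layers completely, and let $a$ be a single $p$-cycle in one layer. Section \ref{sec:invariant} counts vertex orbits minus edge orbits in a Bass--Serre tree, according to the $p$-adic size of their stabilizers. Section \ref{sec:examples} recovers $k$ from the periods of this count, in every subgroup of finite index.

Several ideas come from earlier work. The decomposition of a quotient into circles and annuli of given lengths is Forester's \cite{For24}. The count in Section \ref{sec:invariant} is an equivariant Euler characteristic. It is a $p$-adic form of the invariant of \cite{CRKZ21}, which Verma expressed as a count of vertices and edges when all labels are powers of one integer. Verma's examples are also circular graphs with one defect, although the defect used here is different. Building common covers of regular graphs from edge colorings goes back to Angluin and Gardiner \cite{AG81}. Other sources are named where they are used.

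\section{Preliminaries}

Complexes and their coverings are treated combinatorially, so maps send open cells homeomorphically onto open cells. The group $\Aut(X)$ consists of the permutations of the cells of $X$ induced by cell-preserving homeomorphisms. Let $X$ be connected and locally finite, with $\Aut(X)$ cocompact. A subgroup of $\Aut(X)$ is then a uniform lattice if and only if it has finite cell stabilizers and finitely many orbits of cells; see \cite[1.5--1.6]{BL01} or \cite[Section 2]{For24}. In particular, a torsion-free uniform lattice acts freely on the set of cells.

An edge $e$ of a directed graph runs from $\partial_0e$ to $\partial_1e$. Loops and multiple edges are allowed, and each edge is counted once, without a formal reverse. We write $\nu_p$ for the $p$-adic valuation.

\subsection{GBS groups}
Let $A$ be a finite connected directed graph in which each edge $e$ has two positive integer labels $\lambda_0(e)$ and $\lambda_1(e)$. Take an oriented circle for each vertex. For each edge $e$, attach an annulus whose ends wrap $\lambda_i(e)$ times around the circles of $\partial_ie$, for $i=0,1$. The fundamental group $G$ of this space is a \emph{generalized Baumslag--Solitar group}, or \emph{GBS group}.

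By Bass--Serre theory \cite{SW79}, $G$ is torsion-free and acts on a directed tree $T$ with quotient $A$. All vertex and edge stabilizers are infinite cyclic, and $[G_{\partial_ie}:G_e]=\lambda_i(e)$, with the labels lifted to $T$. If $x_v\in G$ represents the circle of $v$, then each vertex stabilizer is generated by a conjugate of some $x_v$. For each edge $e$ of $A$,
\begin{equation}\label{eq:conj}
x_{\partial_0e}^{\lambda_0(e)}\ \text{ is conjugate to }\ x_{\partial_1e}^{\lambda_1(e)}.
\end{equation}

\subsection{The $2$-complex $X_{dm,dn}$}
Let $Z_{dm,dn}$ have one vertex, a loop $\alpha$, loops $t_i$ for $i\in\Z/d$, and $2$-cells with boundaries $t_i\alpha^nt_{i+1}^{-1}\alpha^{-m}$. This is the presentation complex of $BS(dm,dn)$ with its $2$-cell cut into $d$ pieces. Its universal cover is $X_{dm,dn}$, which from now on we call $X$. Reversing the loops $t_i$ shows that $X_{dm,dn}\cong X_{dn,dm}$.

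\subsection{Edge colorings}
\begin{theorem}[K\H{o}nig \cite{Kon16}]\label{konig}
If every vertex of a bipartite multigraph has degree at most $d$, then the edges can be colored with $d$ colors so that distinct edges with a common vertex have distinct colors.
\end{theorem}

K\H{o}nig's statement is for finite graphs. The infinite case follows by compactness of the space of all assignments of colors.

\section{Twisted graphs and coverings}\label{sec:cover}

\begin{definition}
A \emph{twisted graph} $Y$ is a directed graph $(V,E)$ with exactly $d$ outgoing and $d$ incoming edges at each vertex, together with permutations $a$ of $V$ and $b$ of $E$ such that
\[
\partial_0\, b=a^m\,\partial_0\qquad\text{and}\qquad \partial_1\, b=a^n\,\partial_1 .
\]
Its \emph{realization} $|Y|$ is the following $2$-complex. Start with the graph $(V,E)$, whose edges we call \emph{vertical}. For each $v\in V$, add a \emph{horizontal} edge from $v$ to $av$. For each $e\in E$, add a $2$-cell whose four sides are $e$, $be$, the horizontal path of length $m$ starting at $\partial_0e$, and the horizontal path of length $n$ starting at $\partial_1e$. We call $Y$ \emph{connected} if $|Y|$ is connected.
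\end{definition}

For example, $Z_{dm,dn}$ is the realization of the twisted graph with one vertex in which $b$ is a $d$-cycle. Let $W$ be the twisted graph with one vertex and $b=\id$.

A \emph{covering} of twisted graphs is a map of directed graphs that commutes with $a$ and $b$ and, at each vertex, is bijective on outgoing edges and on incoming edges. The corners of $2$-cells at a vertex $v$ are indexed by the outgoing edges at $a^{-i}v$ for $0\le i\le m$ and the incoming edges at $a^{-i}v$ for $0\le i\le n$. A covering therefore induces isomorphisms of vertex links, and so a covering map of realizations.

Conversely, every covering space of a realization is again a realization: one defines $a$ by following a horizontal edge and $b$ by crossing a $2$-cell. In particular $X$ is a realization. Counted with multiplicity, a vertical edge lies in two $2$-cells and a horizontal edge lies in $d(m+n)$.

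Let $Y$ be finite and connected, and write $\ell(v)$ and $\ell(e)$ for the lengths of the $a$-orbit of $v$ and the $b$-orbit of $e$. Each $a$-orbit gives a circle in $|Y|$. Each $b$-orbit gives an annulus, whose ends have lengths $m\ell(e)$ and $n\ell(e)$. So $\pi_1|Y|$ is the GBS group of the graph $(V/\langle a\rangle,E/\langle b\rangle)$ with labels
\begin{equation}\label{eq:labels}
\lambda_0(e)=\frac{m\,\ell(e)}{\ell(\partial_0e)},\qquad
\lambda_1(e)=\frac{n\,\ell(e)}{\ell(\partial_1e)} .
\end{equation}
The vertices and edges of its Bass--Serre tree are the lines and strips that cover these circles and annuli in the universal cover. This tree is regular of valence $d(m+n)$.

\begin{proposition}\label{cover}
Let $Y$ be a finite twisted graph. Let $R=\Q$, or let $R=\Z/N$ where $b^N=\id$ and $\gcd(N,mn)=1$. Then there is a twisted graph $Y_R$ with vertex set $V\times R$ that covers both $Y$ and $W$.
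\end{proposition}

\begin{proof}
Give $Y_R$ the edge set $E\times R$, and put
\begin{align*}
\partial_0(e,y)&=(\partial_0e,my), & a(v,x)&=(av,x+1),\\
\partial_1(e,y)&=(\partial_1e,ny), & b(e,y)&=(be,y+1).
\end{align*}
Since $m$ and $n$ are invertible in $R$, this is a twisted graph and its projection to $Y$ is a covering.

Suppose that $(e,y)$ and $b^j(e,y)$ have the same initial vertex, or the same terminal vertex. Then $mj=0$ or $nj=0$ in $R$. So $j=0$ in $R$, and $b^j(e,y)=(e,y)$. Thus the $d$ outgoing edges at a vertex of $Y_R$ lie in distinct $b$-orbits, and so do the $d$ incoming edges.

Form a bipartite graph $B$ as follows. The vertices on one side are the $a^m$-orbits in $V\times R$, and those on the other side are the $a^n$-orbits. The edges are the $b$-orbits in $E\times R$, and the orbit of $f$ joins the $a^m$-orbit of $\partial_0f$ to the $a^n$-orbit of $\partial_1f$.

Let $u$ be a vertex of $Y_R$. A $b$-orbit incident to the $a^m$-orbit of $u$ contains an edge starting at $u$, because $\partial_0b=a^m\partial_0$. We have just seen that it contains only one. So the edges of $B$ at the $a^m$-orbit of $u$ correspond bijectively to the outgoing edges at $u$. Likewise, those at the $a^n$-orbit of $u$ correspond to the incoming edges at $u$. In particular $B$ is $d$-regular.

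Color $B$ by Theorem \ref{konig}, using the $d$ loops of $W$ as colors. This gives a $b$-invariant coloring of $E\times R$ that is bijective on the outgoing edges and on the incoming edges at each vertex. Such a coloring is a covering $Y_R\to W$.
\end{proof}

\begin{corollary}\label{islattice}
If $Y$ is a finite connected twisted graph, then $|Y|$ has universal cover $X$, and $\pi_1|Y|$ is a torsion-free uniform lattice in $\Aut(X)$.
\end{corollary}

\begin{proof}
A component of $|Y_\Q|$ covers both $|Y|$ and $|W|$, so these complexes have isomorphic universal covers. This applies to $Z_{dm,dn}$ as well, so the common universal cover is $X$. The deck group $\pi_1|Y|$ acts freely on cells with finitely many orbits. It is torsion-free because it is a GBS group.
\end{proof}

\section{Commensurability and the Leighton property}\label{sec:leighton}

We first check that twisted graphs account for all torsion-free uniform lattices, up to finite index.

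\begin{lemma}\label{virtually}
Let $\Gamma\le\Aut(X)$ act freely on cells with finitely many orbits. Then some finite cover of $X/\Gamma$ is the realization of a finite connected twisted graph.
\end{lemma}

\begin{proof}
Suppose that $m\ne n$. Then $d(m+n)>2$, so automorphisms of $X$ preserve the set of horizontal edges and the set of vertical edges. They also preserve the directions of vertical edges, which point from the side of length $m$ of a $2$-cell to its side of length $n$. The directions of horizontal edges agree along each line and across each $2$-cell. As $X$ is connected, an automorphism preserves all of these directions or reverses all of them. Hence a subgroup $\Gamma'\le\Gamma$ of index at most $2$ acts on the twisted graph of $X$, commuting with $a$ and $b$. The action is free, so the quotient is a finite twisted graph with realization $X/\Gamma'$.

Suppose now that $m=n=1$. Then $X=S\times\mathbb{R}$ is the product of a $2d$-regular tree and a line. If $z$ is the unit translation of the line, then $\Aut(S)\times\langle z\rangle$ has finite index in $\Aut(X)$, so we may assume that it contains $\Gamma$. The central element $z$ induces an automorphism of the finite square complex $X/\Gamma$. Some power $z^M$ with $M\ge1$ induces the identity, and hence lies in $\Gamma$. The group $F=\Gamma\cap\Aut(S)$ acts freely on $S$. It acts cocompactly, because vertices of $S\times\{0\}$ in the same $\Gamma$-orbit are in the same $F$-orbit. The quotient of $X$ by $F\times\langle z^M\rangle$ is thus the product of the finite $2d$-regular graph $S/F$ and a circle. Directing $S/F$ along an Euler circuit makes this product the realization of a twisted graph.
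\end{proof}

The hypothesis on primes enters only through the next lemma.

\begin{lemma}\label{order}
Suppose that no prime $p\le d$ divides $mn$. Then in every finite twisted graph, the order $N$ of $b$ is prime to $mn$.
\end{lemma}

\begin{proof}
Suppose that a prime $p$ divides both $N$ and $m$; the case of $n$ is symmetric. Since $a^{nN}\partial_1=\partial_1b^N=\partial_1$ and $\partial_1$ is onto, we have $a^{nN}=\id$. Put $j=nN/p$. Then $a^{mj}=(a^{nN})^{m/p}=\id$, so $\partial_0b^j=\partial_0$. Thus $b^j$ permutes the $d$ outgoing edges at each vertex, and $b^{\,d!\,j}=\id$. It follows that $N$ divides $d!\,nN/p$, that is, $p$ divides $d!\,n$. This is impossible, as $p>d$ and $\gcd(m,n)=1$.
\end{proof}

\begin{theorem}\label{rigid}
Suppose that no prime $p\le d$ divides $mn$. Then $X$ has the Leighton property, and any two torsion-free uniform lattices in $\Aut(X)$ are commensurable up to conjugacy.
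\end{theorem}

\begin{proof}
Let $G_1,G_2\le\Aut(X)$ act freely on cells with finitely many orbits. This includes the torsion-free uniform lattices, and the deck groups of all finite complexes covered by $X$. By Lemma \ref{virtually}, Lemma \ref{order} and Proposition \ref{cover} with $R=\Z/N$, each $X/G_i$ has a finite connected cover that is also a finite cover of $|W|$. Two finite connected covers of $|W|$ have a common finite cover. So $X/H_1\cong X/H_2$ for some subgroups $H_i\le G_i$ of finite index. This isomorphism lifts to an automorphism of $X$ that conjugates $H_1$ to $H_2$.
\end{proof}

\section{A $p$-adic form of the CRKZ invariant}\label{sec:invariant}

Fix a prime $p$. In this section a \emph{GBS tree} for a group $G$ is a tree with all valences at least $3$, on which $G$ acts cocompactly and without inversions, with infinite cyclic vertex and edge stabilizers. It is also a GBS tree for every subgroup of finite index in $G$.

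Let $T$ be such a tree, and let $\mathcal{E}$ be the set of nontrivial subgroups of $G$ that fix a vertex. As $T$ is connected, any two members of $\mathcal{E}$ have a common subgroup of finite index. Following Forester \cite{For02}, we note that $\mathcal{E}$ does not depend on $T$. Indeed, it consists exactly of the infinite cyclic subgroups that meet each of their conjugates nontrivially. For if a hyperbolic element generated such a subgroup, its axis would be $G$-invariant. By cocompactness $T$ would then lie within bounded distance of a line, which the valence condition forbids.

A \emph{level function} is a map $L\colon\mathcal{E}\to\Z$ such that
\begin{equation}\label{eq:level}
L(D)=L(C)+\nu_p[C:D]\qquad\text{whenever } D\le C .
\end{equation}
One exists: fix $C_0\in\mathcal{E}$ and put $L(C)=\nu_p[C_0:C\cap C_0]-\nu_p[C:C\cap C_0]$. Any two level functions differ by a constant. Fix one, $L$. For $g\in G$ the map $C\mapsto L(gCg^{-1})$ is again a level function, so
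\[
L(gCg^{-1})=L(C)+q_p(g)
\]
for a homomorphism $q_p\colon G\to\Z$. Up to sign, this is the $p$-modular homomorphism of \cite{Ver24}. Its kernel $K$ contains every member of $\mathcal{E}$.

\begin{definition}
The \emph{level} of a vertex, edge or point $\sigma$ of $T$ is $L(\sigma)=L(G_\sigma)$. For $j\in\Z$, put
\[
\chi_G(j)=\#\{K\text{-orbits of vertices of level } j\}-\#\{K\text{-orbits of edges of level } j\}.
\]
An integer $P$ is a \emph{period} of $\chi_G$ if $\chi_G(j+P)=\chi_G(j)$ for all $j$.
\end{definition}

If $\sigma$ and $g\sigma$ have the same level, then $g\in K$. So each $G$-orbit contains at most one $K$-orbit of level $j$, and both counts are finite. Every value $q_p(g)$ is a period, since $g$ normalizes $K$ and shifts all levels by $q_p(g)$.

\begin{proposition}\label{invariance}
The function $\chi_G$ does not depend on the GBS tree. Consequently its set of periods depends only on the isomorphism type of $G$.
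\end{proposition}

\begin{proof}
Let $T$ and $T'$ be GBS trees for $G$. They define the same set $\mathcal{E}$, so we may use the same $L$ and $K$ for both. Let $T_j$ be the set of points of $T$ of level at most $j$, and define $T'_j$ likewise. By \eqref{eq:level} these are $K$-invariant subgraphs. The relative cells of the pair $(T_j/K,\,T_{j-1}/K)$ are the $K$-orbits of level $j$. Hence $\chi_G(j)$, computed from $T$, is the Euler characteristic of the relative homology of this pair.

Each vertex stabilizer of $T$ fixes a vertex of $T'$. So there is a $G$-equivariant map $f\colon T\to T'$, defined first on vertices and then extended linearly over edges. Likewise there is an equivariant map $f'\colon T'\to T$. Moving at constant speed along geodesics gives equivariant homotopies from $f'f$ and $ff'$ to the identity maps.

An equivariant map can only enlarge the stabilizer of a point, so it cannot raise its level. Therefore $f$, $f'$ and the two homotopies respect the subgraphs $T_j$ and $T'_j$. They induce homotopy equivalences of pairs
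\[
(T_j/K,\,T_{j-1}/K)\simeq(T'_j/K,\,T'_{j-1}/K),
\]
which proves the first statement. The second follows because changing $L$ only translates $\chi_G$.
\end{proof}

The next lemma corresponds to Verma's scaling property for topological covers \cite{Ver24}.

\begin{lemma}\label{scaling}
Let $H\le G$ have finite index, and suppose that $[G_\sigma:H_\sigma]$ has the same value $c$ for all vertices and edges $\sigma$ of $T$. Then $\chi_H$ and $\chi_G$ have the same periods.
\end{lemma}

\begin{proof}
Use the restriction of $L$ as the level function of $H$. The corresponding kernel is $K'=K\cap H$, and every level increases by $\nu_p(c)$. The $K'$-orbits inside the $K$-orbit of $\sigma$ correspond to the orbits of $G_\sigma$ on the coset space $K'\backslash K$. The orbit of $K'g$ has size $[G_{g\sigma}:H_{g\sigma}]=c$, so there are $[K:K']/c$ of them. Thus
\[
\chi_H\bigl(j+\nu_p(c)\bigr)=\frac{[K:K']}{c}\,\chi_G(j)\qquad\text{for all } j. \qedhere
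\]
\end{proof}

\section{Examples of incommensurable lattices}\label{sec:examples}

Suppose that a prime $p\le d$ divides $mn$. Exchanging $m$ and $n$ if necessary, we assume that $p\mid m$. Then $p\nmid n$, and $\mu=\nu_p(m)$ is positive.

\medskip
\noindent\textbf{The lattice $\Gamma_k$ for $k\ge2$.}
Let $V=\Z/k\times\{1,\dots,d\}$, and call $\{i\}\times\{1,\dots,d\}$ the $i$th \emph{layer}. Let $E$ consist of one edge $(u,w)$ from $u$ to $w$ whenever $w$ lies in the layer following that of $u$. Let $a$ permute $p$ of the vertices of layer $0$ cyclically and fix all other vertices. Then $a^m=\id$, and we put
\[
b(u,w)=(a^mu,a^nw)=(u,a^nw).
\]
This defines a finite connected twisted graph $Y_k$. By Corollary \ref{islattice}, the group $\Gamma_k=\pi_1|Y_k|$ is a torsion-free uniform lattice in $\Aut(X)$.

Let $A_k$ be its labeled graph and $T$ its Bass--Serre tree, which has valence $d(m+n)\ge3$. As $p\nmid n$, the $b$-orbit of $(u,w)$ is $\{u\}\times\langle a\rangle w$. So every vertex of $A_k$ has exactly $d$ incoming edges. By \eqref{eq:labels}, an edge $e$ from $u$ to $w$ has labels
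\begin{equation}\label{eq:exlabels}
\lambda_0(e)=m\,\frac{\ell(w)}{\ell(u)}\in\{m/p,\ m,\ mp\},\qquad \lambda_1(e)=n .
\end{equation}
Every vertex of $A_k$ lies on a closed directed path of length $k$.

\begin{proposition}\label{periods}
For $i\in\Z$, the integer $\mu i$ is a period of $\chi_{\Gamma_k}$ if and only if $k$ divides $i$.
\end{proposition}

\begin{proof}
Lift $\ell$ to the vertices of $T$. Choose an integer height function $h$ on these vertices that increases by $1$ along each directed edge and reduces to the layer number modulo $k$. Each element of $\Gamma_k$ shifts $h$ by a multiple of $k$. Every multiple occurs, because $A_k$ has a closed directed path of length $k$.

For an edge $e$ of $T$ from $u$ to $w$, equations \eqref{eq:level} and \eqref{eq:exlabels} give
\[
L(w)=L(e)=L(u)+\mu+\nu_p(\ell(w))-\nu_p(\ell(u)).
\]
After adding a constant to $L$, we therefore have
\[
L(v)=\mu\,h(v)+\nu_p(\ell(v))\qquad\text{for every vertex } v .
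\]
So $q_p$ has image $\mu k\Z$, and $\mu i$ is a period whenever $k\mid i$.

It also follows that $K$ is the subgroup preserving $h$. The $K$-orbits of vertices of height $i$ thus correspond to the $a$-orbits in layer $i \bmod k$. In the same way, the $K$-orbits of edges ending at height $i$ correspond to the edges of $A_k$ ending in that layer. Each $K$-orbit of vertices hence receives exactly $d$ orbits of edges, all at its own level. Therefore
\[
\chi_{\Gamma_k}(j)=(1-d)\,r(j),
\]
where $r(j)$ is the number of $K$-orbits of vertices of level $j$. Here $1-d\neq0$, since $d\ge p$.

A vertex with $\ell=p$ has level congruent to $1$ modulo $k$. So the vertices of level $0$ are those with $h=0$ and $\ell=1$, and $r(0)=d-p$. If $k\nmid i$, then $a$ fixes all $d$ vertices of layer $i\bmod k$, so $r(\mu i)\ge d$. In that case $\mu i$ is not a period.
\end{proof}

To pass to subgroups we need the constancy of indices in Lemma \ref{scaling}. This is an instance of Levitt's theorem on labeled graphs without proper plateaus \cite[Proposition 6.5]{Lev15}. We prove it directly, by the classical comparison of orders in a finite quotient of a Baumslag--Solitar group.

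\begin{proposition}\label{subgroups}
If $H$ has finite index in $G=\Gamma_k$, then $\chi_H$ and $\chi_G$ have the same periods.
\end{proposition}

\begin{proof}
Let $x$ generate the stabilizer $G_v$ of a vertex $v$ of $T$. Take a closed directed path of length $k$ in $A_k$ through the image of $v$. By \eqref{eq:exlabels}, its labels $\lambda_0$ have product $m^k$ and its labels $\lambda_1$ have product $n^k$. Applying \eqref{eq:conj} along the path shows that $x^{m^k}$ is conjugate to $x^{n^k}$.

Let $s$ be the order of $x$ as a permutation of the finite set $G/H$. Conjugate permutations have equal orders, so $\gcd(s,m^k)=\gcd(s,n^k)$. As $m$ and $n$ are coprime, $s$ is prime to $mn$. Since $x^s\in H$, the index $[G_v:H_v]$ is prime to $mn$ as well.

Let $e$ be an edge at $v$. By \eqref{eq:exlabels}, every prime factor of $[G_v:G_e]$ divides $mn$. So $G_e$ and $H_v$ have coprime indices in the cyclic group $G_v$, and
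\[
[G_e:H_e]=[G_e:G_e\cap H_v]=[G_v:H_v].
\]
As $T$ is connected, $[G_\sigma:H_\sigma]$ is the same for all vertices and edges $\sigma$. Now apply Lemma \ref{scaling}.
\end{proof}

\begin{corollary}\label{incomm}
The lattices $\Gamma_k$, for $k\ge2$, are pairwise abstractly incommensurable.
\end{corollary}

\begin{proof}
Suppose that $\Gamma_k$ and $\Gamma_l$ have isomorphic subgroups of finite index. By Propositions \ref{invariance} and \ref{subgroups}, the functions $\chi_{\Gamma_k}$ and $\chi_{\Gamma_l}$ have the same periods. Proposition \ref{periods} then gives $k\Z=l\Z$, so $k=l$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{leighton}]
If no prime $p\le d$ divides $mn$, Theorem \ref{rigid} gives commensurability up to conjugacy and the Leighton property. Otherwise, Corollary \ref{incomm} gives infinitely many abstract commensurability classes of torsion-free uniform lattices. In that case $|Y_2|$ and $|Y_3|$ have universal cover $X$ but no common finite cover, so the Leighton property fails.
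\end{proof}

\end{document}
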